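\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exe}[thm]{Example}

\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ot}{\otimes}
\newcommand{\ra}{\rightarrow}
\newcommand{\ubn}[1]{\mathrm{BN}^{#1}(L)^\prime}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\lk}{lk}

\title{Calculating filtered Bar-Natan homology one crossing at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Turner's calculation of the filtered Bar-Natan
homology of a link in characteristic two. A single induction on crossings
shows at once that the elements attached to orientations are cycles, that
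their classes are independent and that they span. The differential is never
evaluated on any other element.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Among the variants of Khovanov's link homology \cite{khovanov} constructed by
Bar-Natan in \cite{barnatan} is a theory over $\FF[u]$. Turner \cite{turner},
building on work of Lee \cite{lee}, found that its specialisation at $u=1$ is
determined by linking numbers. This result identifies both the limit of his
spectral sequence from $\FF$-Khovanov homology and the stable range of the
theory over $\FF[u]$. Our aim is to give a simpler proof of it.

We begin with the definitions. Bar-Natan's Frobenius algebra is
$\FF[u][x]/(x^2+ux)$ with comultiplication
\[
\Delta(1)=1\ot x+x\ot 1+u\,1\ot 1, \qquad \Delta(x)=x\ot x .
\]
Write $A$ for the Frobenius algebra obtained by putting $u=1$. To a complete
smoothing $\alpha$ of a link diagram $D$ attach a tensor product of copies of
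$A$, one for each circle, and let $\cC(D)$ be the direct sum of these spaces.
The differential $d$ is the sum, over all ways of turning one $0$-smoothing
into a $1$-smoothing, of the multiplication if two circles merge and of
$\Delta$ if one circle splits. We write $H(D)$ for the homology.

So far $D$ need not be oriented. If it represents an oriented link $L$ and has
$n_-$ negative crossings, the summand for $\alpha$ is placed in degree
$r(\alpha)-n_-$, where $r(\alpha)$ counts the $1$-smoothings in $\alpha$. As
usual, the oriented smoothing is the $0$-smoothing at a positive crossing and
the $1$-smoothing at a negative one. With this grading $H(D)$ is the
\emph{filtered Bar-Natan homology} $\ubn *$. The result is the following
\cite[Theorem 3.1]{turner}.

\medskip
\noindent{\bf Theorem \ref{thm:dim}.}
{\em Let $L$ be an oriented link with components $L_1,\dots,L_k$. Then
$\ubn *$ has dimension $2^k$, and for every $i$}
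\[
\dim \ubn i=\#\Big\{E\subset\{1,\dots,k\}\;\Big|\;
2\sum_{l\in E,\ m\notin E}\lk(L_l,L_m)=i\Big\}.
\]

Two kinds of proof are in the literature. Lee \cite{lee}, working with her
rational theory, attaches a cycle to each orientation and uses an adjoint
differential to show that the classes are independent. She then bounds the
dimension from above using the long exact sequence of a crossing, with cases
according to the number of components. Turner follows this route, although the
adjoint needs care in characteristic two (see Subsection~\ref{sec:adjoint}).

The shortest earlier proof we know is Wehrli's \cite[Section 4]{wehrli}. A
local version was given by Bar-Natan and Morrison \cite{bnm}, and a sketch for
Bar-Natan's theory is in \cite[Proposition 2.1]{ls}. These proofs have three
steps. The whole complex is decomposed according to colourings of the diagram,
all but certain one-dimensional summands are shown to be contractible, and the
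surviving colourings are put in bijection with orientations.

We need neither these three steps nor the adjoint. We return to Lee's long
exact sequence, but take as inductive hypothesis that her cycles are a
\emph{basis}, for every unoriented diagram. The connecting map then cancels
the orientations common to the two smoothings of a crossing, and those left
over are exactly the orientations of the diagram. There are no separate upper
and lower bounds, no cases according to components and no Reidemeister moves.
The decomposition proofs do give more, namely a description of the entire
complex, but the theorem does not require it.

The ingredients are known. The elements attached to orientations, and the idea
of following them through the exact sequence, are Lee's. Their form in
characteristic two is Turner's. Lemma~\ref{lem:saddle} is the calculation by
which Rasmussen, with Lee's theorem already in hand, describes the maps induced
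by cobordisms \cite[Lemma 2.4 and Proposition 4.1]{rasmussen}. Orientations
are tracked through skein triangles in instanton theory too \cite{ds}. Our
contribution is the observation that the saddle calculation alone proves the
theorem.

Section~2 contains the local calculation and Section~3 the induction, which
also covers reduced homology. In Section~4, which is not needed for the proof,
we comment on the graded theory, other coefficients and the adjoint.

\section{Orientations and the saddle map}

The elements $a=x+1$ and $b=x$ form a basis of $A$ and satisfy
\begin{equation}\label{eq:ab}
aa=a,\qquad bb=b,\qquad ab=0,\qquad \Delta(a)=a\ot a,\qquad \Delta(b)=b\ot b.
\end{equation}

Let $D$ be an unoriented diagram, and shade its regions black and white in
chessboard fashion. Smoothing a crossing joins two corners of the same colour,
so every diagram obtained from $D$ by smoothings inherits a shading. Given an
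orientation $o$ of $D$, take the oriented smoothing at every crossing. Label
each of the resulting oriented circles $a$ if it has black on its left and $b$
otherwise. The tensor product of the labels is an element
\[
s(o)\in\cC(D).
\]

Now choose a crossing and a small disc $B$ around it. Let $D_0$ and $D_1$ be
the diagrams obtained by smoothing this crossing only. By the definition of
the complex,
\begin{equation}\label{eq:cone}
\cC(D)=\cC(D_0)\oplus\cC(D_1),\qquad d(v,w)=(dv,\ f(v)+dw),
\end{equation}
where the \emph{saddle map} $f\colon\cC(D_0)\ra\cC(D_1)$ is the part of $d$
that changes the smoothing in $B$.

Let $O$, $O_0$ and $O_1$ be the sets of orientations of $D$, $D_0$ and $D_1$,
and write $s_i(o)\in\cC(D_i)$ for the element attached to $o\in O_i$. The
three diagrams agree outside $B$, and we identify orientations that agree
there. In any of these orientations, two of the four ends on $\partial B$ point
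into $B$. There are two possibilities.
\begin{itemize}
\item The incoming ends are \emph{opposite}. The orientation extends over both
smoothings, each time with antiparallel arcs. It does not extend over the
crossing.
\item The incoming ends are \emph{adjacent}. The orientation extends over the
crossing and over just one smoothing, namely its oriented smoothing, in which
the arcs are parallel.
\end{itemize}
Consequently
\begin{equation}\label{eq:or}
O=(O_0\setminus O_1)\sqcup(O_1\setminus O_0),
\qquad\text{and}\qquad s(o)=s_i(o)\ \text{ for } o\in O\cap O_i .
\end{equation}

\begin{lemma}\label{lem:saddle}
Let $o\in O_0$. Then $f(s_0(o))=s_1(o)$ if $o\in O_1$, and $f(s_0(o))=0$
otherwise.
\end{lemma}

\begin{proof}
The two arcs of $D_0$ in $B$ have a strip of one colour between them.

If $o\notin O_1$ the arcs are parallel, so the strip is on the left of one and
on the right of the other. Their labels therefore differ. In particular they
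lie on different circles, which $f$ merges, and $ab=0$.

If $o\in O_1$ the arcs are antiparallel, so the strip is on the left of both
or on the right of both, and they have the same label $e$. By \eqref{eq:ab},
$f$ acts by $e\ot e\mapsto e$ or by $e\mapsto e\ot e$. In either case it
changes the smoothing in $B$ and keeps the label of every arc outside $B$. The
result is $s_1(o)$, because orientation and shading outside $B$ are the same
for $D_0$ and $D_1$.
\end{proof}

\section{Filtered Bar-Natan theory}

\subsection{Calculation of $\ubn *$}

\begin{prop}\label{prop:basis}
For every shaded unoriented diagram $D$, the elements $s(o)$, $o\in O$, are
cycles whose classes form a basis of $H(D)$.
\end{prop}

\begin{proof}
We use induction on the number of crossings. If there are none then $d=0$.
Reversing a circle switches its label, so the $s(o)$ are all the tensor
products of $a$'s and $b$'s, and these form a basis.

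Otherwise choose a crossing. By \eqref{eq:cone}, $\cC(D_1)$ is a subcomplex of
$\cC(D)$ with quotient $\cC(D_0)$, and the connecting map is
$f_*\colon H(D_0)\ra H(D_1)$. The long exact sequence gives
\[
0\ra\Coker f_*\ra H(D)\ra\Ker f_*\ra 0 .
\]
By induction the classes $[s_i(o)]$, $o\in O_i$, form a basis of $H(D_i)$.
Lemma~\ref{lem:saddle} describes $f_*$ in these bases and shows that
\[
\begin{array}{lll}
\Ker f_* & \text{has basis} & [s_0(o)],\quad o\in O_0\setminus O_1,\\[2pt]
\Coker f_* & \text{has basis} & [s_1(o)],\quad o\in O_1\setminus O_0 .
\end{array}
\]
The representatives listed are cycles in $\cC(D)$: those in the first row
because $f(s_0(o))=0$, and those in the second because $\cC(D_1)$ is a
subcomplex. By exactness their classes together form a basis of $H(D)$. By
\eqref{eq:or} they are precisely the $s(o)$ with $o\in O$.
\end{proof}

\begin{thm}\label{thm:dim}
Let $L$ be an oriented link with components $L_1,\dots,L_k$. Then $\ubn *$ has
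dimension $2^k$, and for every $i$
\[
\dim \ubn i=\#\Big\{E\subset\{1,\dots,k\}\;\Big|\;
2\sum_{l\in E,\ m\notin E}\lk(L_l,L_m)=i\Big\}.
\]
\end{thm}

\begin{proof}
Let $o_E$ be obtained from the given orientation by reversing the components
indexed by $E$. By Proposition~\ref{prop:basis} it remains to find the degree
of $s(o_E)$. The oriented smoothing for $o_\emptyset$ has $r=n_-$ and so has
degree zero. The one for $o_E$ differs from it at the crossings where exactly
one strand has been reversed. There it changes from $0$ to $1$ if the crossing
is positive in $L$, and from $1$ to $0$ if it is negative. The degree is thus
the sum of the signs of these crossings, which is
$2\sum_{l\in E,\,m\notin E}\lk(L_l,L_m)$.
\end{proof}

\begin{exe}
For the usual diagram of a Hopf link, $D_0$ and $D_1$ are unknots with no
orientation in common. So $f_*=0$ and all four classes survive. For the usual
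diagram of the left-handed trefoil, $D_0$ is an unknot, $D_1$ is a Hopf link
and $O_0\subset O_1$. So $f_*$ is injective, and the two remaining
orientations of the Hopf link are those of the trefoil.
\end{exe}

\subsection{Reduced homology}
Put a basepoint on $L_1$ away from the crossings. The reduced complex is the
quotient of $\cC(D)$ by the subcomplex in which the circle through the
basepoint is labelled $x=b$.

\begin{corollary}
The reduced homology has a basis indexed by the subsets
$E\subset\{2,\dots,k\}$, with degrees as in Theorem~\ref{thm:dim}. For a knot
it is a single copy of $\FF$ in degree zero.
\end{corollary}

\begin{proof}
Shade $D$ so that the given orientation has black on its left at the
basepoint, and keep in $O$, $O_0$ and $O_1$ only the orientations with this
property. For a diagram without crossings the corresponding elements are a
basis of the quotient. Statements \eqref{eq:cone}, \eqref{eq:or} and
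Lemma~\ref{lem:saddle} still hold, so the inductive step is unchanged.
\end{proof}

\section{Complements}

\subsection{Graded Bar-Natan theory}
We recall from \cite{turner} how the theorem bears on the bi-graded homology
$\mathrm{BN}^{*,*}(L)$ over $\FF[u]$, where $u$ has $q$-degree $-2$. Give
$\cC(D)$ Khovanov's $q$-grading, whose values are congruent to $k$ modulo $2$.
Then $d=\partial+\beta$, where Khovanov's differential $\partial$ preserves
$q$ and $\beta$ raises it by $2$. The differential over $\FF[u]$ is
$\partial+u\beta$.

For $j\equiv k \pmod 2$, putting $u=1$ identifies the part of $q$-degree $j$
in the complex over $\FF[u]$ with the subcomplex of $\cC(D)$ spanned by
elements of $q$-degree at least $j$. Filtering this by $q$ gives Turner's
spectral sequence converging to $\mathrm{BN}^{*,j}(L)$. Its $E_1$-page is the
$\FF$-Khovanov homology in $q$-degrees at least $j$, and $d_1=\beta_*$. For
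$j$ small enough the subcomplex is all of $\cC(D)$, so that
$\mathrm{BN}^{i,j}(L)\cong\ubn i$ is given by Theorem~\ref{thm:dim}.

\subsection{Other coefficients}
Let $R$ be a commutative ring and let $\lambda,\mu\in R$ with $\mu-\lambda$
invertible. Take the Frobenius algebra $R[x]/((x-\lambda)(x-\mu))$ with counit
$\epsilon(1)=0$, $\epsilon(x)=1$, and put $a=x-\lambda$, $b=x-\mu$. Then
\eqref{eq:ab} and Lemma~\ref{lem:saddle} hold up to units, and \eqref{eq:cone}
holds up to signs. The kernel and cokernel of $f_*$ have the same bases as
before, so the proof of Proposition~\ref{prop:basis} shows that the homology
is free on the classes $[s(o)]$. This covers Lee's rational theory and the
integral form of filtered Bar-Natan theory.

\subsection{The adjoint differential}\label{sec:adjoint}
The argument sketched in the arXiv version of \cite{turner} identifies $H(D)$
with $\Ker d\cap\Ker d^*$. Here $d^*$ is the adjoint for the Frobenius form,
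in which the tensor products of $a$'s and $b$'s are orthonormal. Over $\FF$
this identification fails. Take a diagram with two crossings and let
$v_\alpha$ label every circle of the smoothing $\alpha$ by $a$. Then
\[
dv_{00}=v_{01}+v_{10},\qquad d^*(v_{01}+v_{10})=2v_{00}=0,
\]
so $\Ker d\cap\Ker d^*$ contains a non-zero boundary. Neither Wehrli's
argument nor the one above is affected.

\end{document}
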